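\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FSLP}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\itm}[2]{\langle #1,#2\rangle}
\newcommand{\conch}{\mathbin{\varominus}}
\newcommand{\concv}{\mathbin{\varobar}}

\title{MSO-Enumeration Over SLP-Compressed Forests\\ by Plain Backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lohrey and Schmid proved that the answers to a fixed MSO-query on an unranked
forest given by a straight-line program $\FSLP$ can be enumerated with
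output-linear delay after preprocessing time $\bigO(|\FSLP|)$. We give a short
proof of this theorem. The answers are the words of an acyclic grammar of
linear size. One bottom-up pass gives every nonterminal a first rule that is
not a chain rule. After this pass, ordinary backtracking over leftmost
derivations, with a single stack, has output-linear delay. The only external
result used is the translation of MSO-formulas into tree automata.
\end{abstract}

\section{Introduction}

On trees, formulas of \emph{monadic second order logic} (MSO) can be compiled
into finite automata, so a fixed MSO-sentence can be checked in linear
time~\cite{Doner,TW}. A formula with free set variables may have exponentially
many answers, and one then asks for an algorithm that lists them one by one.
Bagan~\cite{Bagan} showed that after \emph{linear preprocessing} each answer
can be produced in time proportional to its own size. This guarantee is called
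\emph{output-linear delay}.

Lohrey and Schmid~\cite{LS} extended Bagan's theorem to compressed inputs.
Their input is a \emph{forest straight-line program} (f-SLP)~\cite{GLMRS}, a
circuit that builds an unranked forest by horizontal and vertical
concatenation. The forest can be exponentially larger than the circuit, so the
algorithm has no time to decompress it.

\subsection{Main result}

We give a new proof of the main theorem of~\cite{LS}.

\begin{theorem}[Lohrey and Schmid]\label{thm:main}
Let $\Psi(X_1,\dots,X_k)$ be a fixed MSO-query. Given an f-SLP $\FSLP$ for an
unranked forest $F$, the answers to $\Psi$ on $F$ can be enumerated with
output-linear delay after preprocessing time $\bigO(|\FSLP|)$.
\end{theorem}

We also obtain the sharper form proved in~\cite{LS}; see
Theorem~\ref{thm:precise}. Vertices are reported by their preorder numbers. One
preprocessing serves all forests defined by nodes of $\FSLP$. For a query given
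by a nondeterministic stepwise tree automaton with $m$ states, it takes time
$|\FSLP|\cdot 2^{\bigO(m^4)}$.

\subsection{Proof techniques and novel aspects}

The proof in~\cite{LS} nests two enumeration algorithms. The outer one is
Bagan's algorithm, which steps through so-called witness trees in lexicographic
order and has to be lifted from trees to DAGs. The inner one lists paths in a
DAG with constant delay. Every unary node of the current witness tree holds a
suspended run of the inner algorithm.

We replace both by one loop. In a grammar in Chomsky normal form, a word of
length $n$ is derived in $2n-1$ steps. The natural grammar for the answers to a
query also has chain rules $X\to Y$, and the usual way of removing them can
square its size. But they need not be removed. When a backtracking search
resumes at an untried alternative, it reaches the next word by applying only
the \emph{first} rule of each nonterminal. So it is enough that \emph{no first
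rule is a chain rule}, and this can be arranged in linear time
(Lemma~\ref{lem:normal}).

Witness trees, the path enumeration algorithm and its suspended runs all
disappear, and no reduction to a single free variable is needed. To compute
preorder numbers, we cut the preorder list of every forest and every context
into two blocks. One monoid and a table with three rows then replace the
category of preorder effects used in~\cite{LS}.

\subsection{Further related work}

The closest work besides~\cite{LS} is that of Mu\~noz and Riveros~\cite{MR25},
who proved the theorem for SLP-compressed strings. They add integer shifts to
their \emph{enumerable compact sets}~\cite{MR22}, which in turn build on the
circuits of Amarilli, Bourhis, Jachiet and Mengel~\cite{ABJM}. Further variants
appear in~\cite{AJMR} and, with register assignments, in~\cite{RSS}. Our
grammars are such union--product circuits with labels from a monoid. The
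regrouping step in Lemma~\ref{lem:normal} is in essence the union operation of
Mu\~noz and Riveros; the shortcuts to rightmost leaves in~\cite{LS} serve the
same purpose. The enumeration phases of~\cite{MR25,RSS} combine separate
iterators for the different kinds of nodes. Our contribution is the observation
that a single backtracking loop suffices, over any monoid, together with the
resulting short proof for forests.

The remaining ingredients are known. The loop and its memory management are
those of a Prolog engine~\cite{Warren}. Cutting the preorder list of a context
at its hole is the usual way to turn a tree grammar into a string grammar;
see~\cite{BLM,GHLN}. The types in Section~\ref{sec:mso} form the transition
algebra of an automaton~\cite{BW,KMN}.

Ranked enumeration~\cite{Lohrey26} and direct access~\cite{Munoz26} have
recently been studied for compressed inputs. Those results concern strings and
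queries with free first-order variables.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes the notation and the machine model.
Section~\ref{sec:grammars} contains the enumeration algorithm.
Section~\ref{sec:slp} deals with f-SLPs and preorder numbers, and
Section~\ref{sec:mso} with automata. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\mathbb{N}=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The sum of
multisets is denoted by $\uplus$.

\subsection{Forests and contexts}

A \emph{forest} over a finite alphabet $\Sigma$ is a sequence of ordered,
unranked trees with vertex labels from $\Sigma$. We write $\varepsilon$ for the
empty forest, $FG$ for the concatenation of two forests, and $a(F)$ for the
tree obtained by putting an $a$-labelled root above $F$. The \emph{preorder
number} of a vertex is its position, counted from $0$, in the depth-first
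left-to-right traversal.

A \emph{context} is a forest in which exactly one leaf carries the special
symbol $\ast$ instead of a label. This leaf is the \emph{hole}. We do not count
it as a vertex.

\subsection{Enumeration algorithms}

An algorithm has \emph{output-linear delay} if, after its preprocessing, it
works in rounds as follows. Each round prints one output $s$ and takes time
$\bigO(|s|)$ in total. After the last round, the end marker $\mathsf{EOE}$ is
printed in constant time. The size of a tuple of sets $(S_1,\dots,S_k)$ is
$1+\sum_i|S_i|$. In~\cite{LS} the delay is measured from the start of one
output to the start of the next. To meet that convention, let every round begin
by printing an opening bracket.

We use a RAM with registers of $\Theta(\log N+\log T)$ bits. Here $N$ is the
largest number of vertices of a forest or context defined by the input f-SLP
$\FSLP$, and $T$ is the bound on the preprocessing time. We always have
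$N\le 2^{|\FSLP|}$. So for a fixed query we stay within the register length
$\bigO(|\FSLP|)$ allowed in~\cite{LS}.

\section{Word Enumeration in Acyclic Grammars}\label{sec:grammars}

Fix a monoid $M$ with identity $1$. An \emph{item} is a pair $\itm{f}{Z}$,
where $f\in M$ and $Z$ is a terminal or a nonterminal symbol. For a word
$\alpha$ of items, $f\alpha$ is obtained by replacing every item $\itm{g}{Z}$
by $\itm{fg}{Z}$.

A \emph{grammar} $\G$ over $M$ gives each of its finitely many nonterminals $X$
a non-empty list of rules $X\to\alpha_1\mid\dots\mid\alpha_d$. Every rule has
one of the forms
\[
X\to\itm{f}{t},\qquad X\to\itm{f}{Y}\itm{g}{Z},\qquad X\to\itm{f}{Y},
\]
where $t$ is a terminal and $Y,Z$ are nonterminals. Rules of the first two
forms are \emph{proper}, and rules of the third form are \emph{chain rules}.
The size $|\G|$ is the number of rules. The \emph{dependency graph} has an
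$f$-labelled edge from $X$ to $Z$ for every item $\itm{f}{Z}$ in a rule of $X$.
We require this graph to be acyclic.

Every nonterminal and every word of items generates a finite multiset of words
of terminal items:
\begin{align*}
L(X)&=L(\alpha_1)\uplus\dots\uplus L(\alpha_d), & L(\itm{f}{X})&=fL(X),\\
L(\alpha\beta)&=L(\alpha)L(\beta), & L(\itm{f}{t})&=\{\itm{f}{t}\}.
\end{align*}
Concatenation and multiplication by $f$ are applied elementwise and keep
multiplicities. Since $M$ is associative, $L(f\alpha)=fL(\alpha)$, and
therefore
\begin{equation}\label{eq:expand}
L(\itm{f}{X})=L(f\alpha_1)\uplus\dots\uplus L(f\alpha_d).
\end{equation}

The \emph{label} of a path in the dependency graph is the product of its edge
labels.

\begin{assumption}\label{ass}
Every path label fits into a constant number of registers, and the labels of
two consecutive paths can be multiplied in constant time.
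\end{assumption}

\begin{theorem}\label{thm:grammar}
A grammar $\G$ that satisfies Assumption~\ref{ass} can be preprocessed in time
$\bigO(|\G|)$ so that, for any given nonterminal $X$, the multiset $L(X)$ can
be enumerated with output-linear delay. If all words in $L(X)$ have length at
most $n$, the enumeration uses $\bigO(n|\G|)$ registers.
\end{theorem}

\subsection{Preprocessing}

\begin{lemma}\label{lem:normal}
In time $\bigO(|\G|)$ one can rewrite $\G$, keeping $L(X)$ for all its
nonterminals $X$ and keeping Assumption~\ref{ass}, so that every nonterminal
has at most three rules and its first rule is proper.
\end{lemma}

\begin{proof}
We use two operations.
\begin{itemize}
\item \emph{Inlining} replaces a chain rule $X\to\itm{f}{Y}$ by the rules
$X\to f\alpha$, one for each rule $Y\to\alpha$.
\item \emph{Splitting} moves some rules of $X$ to a new nonterminal $X'$ and
adds the rule $X\to\itm{1}{X'}$.
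\end{itemize}
Both keep the grammar acyclic. Both preserve all multisets $L(X)$; for inlining
this is~\eqref{eq:expand}. Neither creates a new path label, because inlining
only shortcuts paths and splitting only inserts an edge labelled $1$.

First, by repeatedly splitting off all rules but the first, we ensure in linear
time that every nonterminal has at most two rules. We then treat the
nonterminals of this grammar bottom-up and maintain the following invariant:
\emph{a treated nonterminal has at most two rules, and the first is proper.}

To treat $X$, inline each of its present chain rules once. These refer to
treated nonterminals. Hence each rule of $X$ gives rise to one proper rule and
at most one further rule. If $X$ had only one rule, the invariant now holds for
$X$. Otherwise $X$ now has two proper rules $\alpha,\alpha'$ and at most two
further rules, and we split:
\[
X\to\alpha\mid\itm{1}{X'},\qquad
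X'\to\alpha'\mid\text{the further rules}.
\]
Now $X$ satisfies the invariant. The new nonterminal $X'$ already has the form
required by the lemma and is never treated. Each treatment takes constant time.
\end{proof}

\begin{example}
Over $(\mathbb{N},+)$, consider $X_0\to\itm{0}{t}$ and
$X_{i+1}\to\itm{0}{X_i}\mid\itm{2^i}{X_i}$. Then $X_n$ generates the items
$\itm{j}{t}$ with $0\le j<2^n$, each through $n$ chain rules. The lemma
produces $X'_1\to\itm{1}{t}$ and, for $i\ge1$,
\[
X_i\to\itm{0}{t}\mid\itm{0}{X'_i},\qquad
X'_{i+1}\to\itm{2^i}{t}\mid\itm{0}{X'_i}\mid\itm{2^i}{X'_i}.
\]
Long sequences of chain rules still exist, but at every step along them a word
can be completed at once.
\end{example}

\subsection{Enumeration}

After applying Lemma~\ref{lem:normal}, we run the following depth-first search
over leftmost derivations.

\begin{quote}
\begin{tabbing}
\quad\;\;\=\quad\;\;\=\kill
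push $\itm{1}{X}$ onto an empty stack\\
\textbf{while} the stack is not empty \textbf{do}\\
\>pop a word $w$\\
\>\textbf{while} $w$ contains a nonterminal item \textbf{do}\\
\>\>write $w=u\,\itm{f}{Y}\,\beta$, where $\itm{f}{Y}$ is the leftmost such item\\
\>\>let $Y\to\alpha_1\mid\dots\mid\alpha_d$ be the rules of $Y$\\
\>\>push $u\,(f\alpha_i)\,\beta$ for $i=2,\dots,d$\\
\>\>$w:=u\,(f\alpha_1)\,\beta$\\
\>print $w$\\
print $\mathsf{EOE}$
\end{tabbing}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
\emph{Correctness.} Call a word \emph{pending} if it is on the stack, or if it
is the current word $w$ and has not yet been printed. Consider the multiset of
printed words plus the sum of $L(w')$ over all pending words $w'$. Initially
this is $L(X)$, and by~\eqref{eq:expand} it never changes. The inner loop
terminates because the grammar is acyclic, so every round of the outer loop
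prints one word. As $L(X)$ is finite, the algorithm stops. At that point
nothing is pending, so it has printed exactly $L(X)$.

\emph{Delay.} Consider a round that prints a word of length $s$. Each iteration
of the inner loop applies a first rule to $w$, and this rule is proper. So the
iteration increases either the length of $w$ or the number of its terminal
items, and decreases neither. Both numbers end at $s$. Hence there are at most
$2s$ iterations.

An iteration can be done in constant time. In every word that occurs, the
terminal items precede the nonterminal items. We store the word as two pointers
to singly linked lists: the terminal part in reverse order, and the nonterminal
part. List cells are never modified, so words can share them. To form
$u\,(f\alpha_i)\,\beta$ we put at most two new cells in front of the list for
$u$ or the list for $\beta$. We have $d\le3$, and Assumption~\ref{ass} covers
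the products, since $f$ is the label of a path from $X$ to $Y$. Finally,
printing $w$ takes time $\bigO(s)$.

\emph{Memory.} Cells are allocated consecutively in an array. Each stack entry
records how many cells were in use when it was pushed, and popping it releases
all younger cells. This is safe, because neither this entry nor any entry below
it refers to them. We thus keep $\bigO(1)$ cells and stack entries for each
step of the derivation of the current word $w$. This derivation has
$\bigO(n|\G|)$ steps, since its tree has at most $n$ leaves and depth
$\bigO(|\G|)$.
\end{proof}

\section{Straight-Line Programs for Forests}\label{sec:slp}

\subsection{Forest straight-line programs}

Let $F$ and $G$ be forests or contexts. The \emph{horizontal concatenation}
$F\conch G=FG$ is defined unless both are contexts. The \emph{vertical
concatenation} $F\concv G$ is defined if $F$ is a context, and it substitutes
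$G$ for the hole of $F$.

An \emph{f-SLP} $\FSLP$ is a directed acyclic graph in which every node $A$
defines a forest or context $\val{A}$. For a leaf $A$, the value $\val{A}$ is
$a$ or $a(\ast)$ for some $a\in\Sigma$. An inner node $A$ has a left child $B$,
a right child $C$ and an operation $\odot\in\{\conch,\concv\}$. We write
$A=B\odot C$ and set $\val{A}=\val{B}\odot\val{C}$, which must be defined. The
vertex set of $\val{A}$ is the disjoint union of those of $\val{B}$ and
$\val{C}$; if $B=C$, we take two copies. We call $A$ a \emph{forest node} if
$\val{A}$ is a forest. The size $|\FSLP|$ is the number of nodes and edges.

\subsection{Computing preorder numbers}

We arrange the vertices of $\val{A}$ in two sequences $u_A$ and $v_A$, of
lengths $\ell_A$ and $r_A$. For a leaf $A$, the sequence $u_A$ consists of the
only vertex and $v_A$ is empty. For inner nodes we use the following table,
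which also defines two maps $f_A,g_A\colon\mathbb{N}^2\to\mathbb{N}^2$.
\[
\begin{array}{l|l|l|l|l}
A & u_A & v_A & f_A(x,y) & g_A(x,y)\\ \hline
B\concv C
 & u_Bu_C & v_Cv_B & (x,\;y+r_C) & (x+\ell_B,\;y)\\
B\conch C,\ \val{B}\text{ a context}
 & u_B & v_Bu_Cv_C & (x,\;y) & (y+r_B,\;y+r_B+\ell_C)\\
B\conch C,\ \val{B}\text{ a forest}
 & u_Bv_Bu_C & v_C & (x,\;x+\ell_B) & (x+\ell_B+r_B,\;y)
\end{array}
\]
For $x,y\in\mathbb{N}$, the \emph{$(x,y)$-numbering} of $\val{A}$ assigns the
numbers $x,x+1,\dots$ to the vertices in $u_A$ and the numbers $y,y+1,\dots$ to
those in $v_A$.

\begin{lemma}\label{lem:numbering}
\begin{enumerate}
\item[(a)] If $A$ is a forest node, the $(0,\ell_A)$-numbering of $\val{A}$
gives every vertex its preorder number.
\item[(b)] If $A=B\odot C$, the $(x,y)$-numbering of $\val{A}$ restricts to the
$f_A(x,y)$-numbering of $\val{B}$ and to the $g_A(x,y)$-numbering of $\val{C}$.
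\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we show by induction that $u_Av_A$ lists the vertices of $\val{A}$ in
preorder, and that the hole, if there is one, lies between $u_A$ and $v_A$.
This is clear for leaves. In the first row the preorder list is $u_Bu_Cv_Cv_B$,
and a hole can only come from $C$. In the other two rows the list is
$u_Bv_Bu_Cv_C$, and a hole can only come from $B$ in the second row and from
$C$ in the third. In each row the table cuts the list at the required place.

For (b), note that each of $u_B,v_B,u_C,v_C$ is a contiguous part of $u_A$ or
of $v_A$, so it is numbered consecutively. The four entries in the last two
columns are the numbers at which these four parts start.
\end{proof}

From now on, $M$ is the set of all maps $\mathbb{N}^2\to\mathbb{N}^2$ in which
each of the two components has the form $x+c$ or $y+c$ with $c\in\mathbb{N}$.
It is a monoid under the product $(fg)(x,y)=g(f(x,y))$, and it contains all
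$f_A$ and $g_A$. An element is stored as two bits and two constants, and a
product costs two additions. All $\ell_A$, $r_A$, $f_A$ and $g_A$ can be
computed bottom-up in time $\bigO(|\FSLP|)$. The sequences $u_A$ and $v_A$ are
never computed.

\section{MSO Logic and Automata over Forests}\label{sec:mso}

MSO-formulas over forests may use the vertex labels, the child relation and the
next-sibling relation. An \emph{answer} to $\Psi(X_1,\dots,X_k)$ on $F$ is a
tuple $(S_1,\dots,S_k)$ of vertex sets with $F\models\Psi(S_1,\dots,S_k)$.

We identify a tuple $(S_1,\dots,S_k)$ with the \emph{marking} $\mu$ that maps
every vertex $z$ to $\{i: z\in S_i\}$. A vertex $z$ is \emph{marked} if
$\mu(z)\neq\emptyset$, and $\mu$ is \emph{blank} if no vertex is marked. Adding
$\mu(z)$ to the label of every vertex $z$ turns a forest or context $F$ into a
forest or context $(F,\mu)$ over $\Gamma=\Sigma\times2^{[k]}$.

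A \emph{nondeterministic stepwise tree automaton} (nSTA) $\Aut$ over $\Gamma$
consists of a finite state set $Q$, a relation $\delta\subseteq Q^3$, a map
$\iota\colon\Gamma\to2^Q$ and two states $q_0,q_f$. The set
$h(F)\subseteq Q^2$ of all pairs $(p,q)$ such that $\Aut$ has a run from $p$ to
$q$ on the forest $F$ is given by
\begin{equation}\label{eq:runs}
\begin{gathered}
h(\varepsilon)=\{(q,q):q\in Q\},\qquad h(FG)=h(F)\cdot h(G),\\
h(a(F))=\{(p,q): \text{there is }(s,s')\in h(F)
\text{ with } s\in\iota(a)\text{ and }(p,s',q)\in\delta\}.
\end{gathered}
\end{equation}
Here $\cdot$ composes relations from left to right. The automaton
\emph{accepts} $F$ if $(q_0,q_f)\in h(F)$. We use the following form of the
classical translation from logic to automata.

\begin{theorem}[\cite{CNT}; see also \cite{KMN}]\label{thm:mso}
For every MSO-formula $\Psi(X_1,\dots,X_k)$ there is an nSTA over $\Gamma$
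that, for every non-empty forest $F$ and every marking $\mu$ of $F$, accepts
$(F,\mu)$ if and only if $\mu$ is an answer to $\Psi$ on $F$.
\end{theorem}

We call $h(F)$ the \emph{type} of the forest $F$, and we call it
\emph{accepting} if it contains $(q_0,q_f)$. The type $h(K)$ of a context $K$
is a function on relations: $h(K)(R)$ is the result of
evaluating~\eqref{eq:runs} on $K$ with the value $R\subseteq Q^2$ at the hole.

\begin{lemma}\label{lem:types}
Let $m=|Q|$. Every type can be stored in $\bigO(m^4)$ bits. Whenever $F\odot G$
is defined, its type depends only on $\odot$, $h(F)$ and $h(G)$, and can be
computed from them in time polynomial in $m$.
\end{lemma}

\begin{proof}
The operations in~\eqref{eq:runs} distribute over unions in each argument, and
the hole occurs exactly once. So $h(K)(R)=\bigcup_{\rho\in R}h(K)(\{\rho\})$,
and $h(K)$ is given by $m^2$ relations of $m^2$ bits each. The horizontal
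concatenation of two forests is covered by~\eqref{eq:runs}. For a forest $F$
and contexts $K,K'$, the remaining cases are
\begin{align*}
h(K\concv F)&=h(K)(h(F)), & h(K\conch F)(R)&=h(K)(R)\cdot h(F),\\
h(K\concv K')(R)&=h(K)(h(K')(R)), & h(F\conch K)(R)&=h(F)\cdot h(K)(R).
\qedhere
\end{align*}
\end{proof}

We write $h(F)\odot h(G)$ for the type of $F\odot G$.

\section{Enumerating MSO Queries Over Forest SLPs}\label{sec:main}

By Theorem~\ref{thm:mso}, the following statement implies
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Fix $\Sigma$ and $k$. An nSTA $\Aut$ over $\Sigma\times2^{[k]}$ with $m$ states
and an f-SLP $\FSLP$ can be preprocessed in time $|\FSLP|\cdot2^{\bigO(m^4)}$
so that the following holds. For any given forest node $A$, the tuples
$\mu=(S_1,\dots,S_k)$ such that $\Aut$ accepts $(\val{A},\mu)$ can be
enumerated without repetition and with output-linear delay. Vertices are
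reported by their preorder numbers in $\val{A}$, and the constant in the delay
does not depend on $m$.
\end{theorem}

\subsection{The grammar of answers}

The \emph{type} of a marking $\mu$ of $\val{A}$ is the type of $(\val{A},\mu)$.
Let $e_A$ be the type of the blank marking. For $A=B\odot C$ we have
$e_A=e_B\odot e_C$.

We build a grammar $\G$ over $M$ whose terminals are the non-empty sets
$J\subseteq[k]$. Its nonterminals have the form $A_\tau$, for a node $A$ and a
type $\tau$. We go through $\FSLP$ bottom-up and create a nonterminal only when
it receives its first rule.

If $A$ is a leaf, then for every terminal $J$ we add the rule
$A_\tau\to\itm{1}{J}$, where $\tau$ is the type of the marking that maps the
only vertex to $J$. If $A=B\odot C$, we add the rules
\begin{align}
A_{\sigma\odot\sigma'}&\to\itm{f_A}{B_\sigma}\itm{g_A}{C_{\sigma'}}
 &&\text{for all existing $B_\sigma$ and $C_{\sigma'}$,}\label{r:both}\\
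A_{\sigma\odot e_C}&\to\itm{f_A}{B_\sigma}
 &&\text{for all existing $B_\sigma$,}\label{r:left}\\
A_{e_B\odot\sigma'}&\to\itm{g_A}{C_{\sigma'}}
 &&\text{for all existing $C_{\sigma'}$.}\label{r:right}
\end{align}
We set $L(A_\tau)=\emptyset$ if $A_\tau$ is never created.

A word \emph{describes} a marking $\mu$ of $\val{A}$ if it consists of one item
$\itm{f}{\mu(z)}$ for each marked vertex $z$, where for all $x,y$ the first
component of $f(x,y)$ is the number of $z$ in the $(x,y)$-numbering of
$\val{A}$.

\begin{lemma}\label{lem:answers}
The words in $L(A_\tau)$, counted with multiplicity, are in bijection with the
non-blank markings of $\val{A}$ of type $\tau$, and each word describes its
marking.
\end{lemma}

\begin{proof}
For a leaf this holds because the only vertex has number $x$. Let $A=B\odot C$.
A marking of $\val{A}$ is a pair $(\mu,\mu')$ of markings of $\val{B}$ and
$\val{C}$. If these have types $\sigma$ and $\sigma'$, the pair has type
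$\sigma\odot\sigma'$ by Lemma~\ref{lem:types}.

Partition the non-blank pairs of type $\tau$ according to $\sigma$, $\sigma'$
and which of $\mu,\mu'$ are non-blank: both, only $\mu$, or only $\mu'$. By
induction, the non-empty classes correspond one-to-one to the rules of $A_\tau$
of the forms \eqref{r:both}, \eqref{r:left} and \eqref{r:right}, respectively.
Let $w$ and $w'$ be the words for $\mu$ and $\mu'$, where we take the empty
word for a blank marking. Again by induction,
$(\mu,\mu')\mapsto(f_Aw)(g_Aw')$ is a bijection from each class to the words
generated by its rule, counted with multiplicity.

It remains to check that this word describes $(\mu,\mu')$. An item
$\itm{f}{J}$ of $w$ for a vertex $z$ becomes $\itm{f_Af}{J}$. The first
component of $(f_Af)(x,y)=f(f_A(x,y))$ is the number of $z$ in the
$f_A(x,y)$-numbering of $\val{B}$. By Lemma~\ref{lem:numbering}(b), this is its
number in the $(x,y)$-numbering of $\val{A}$. The same argument applies to $w'$
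and $g_A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}

For every forest node $A$ and every existing $A_\tau$ with $\tau$ accepting, we
add to $\G$ the rule $\hat A\to\itm{1}{A_\tau}$, where $\hat A$ is a new
nonterminal. By Lemma~\ref{lem:types} there are $2^{\bigO(m^4)}$ types. With
one table per node, indexed by types, we can therefore compute all $e_A$ and
the grammar $\G$ in time $|\FSLP|\cdot2^{\bigO(m^4)}$.

Apart from edges labelled $1$ at its two ends, a path in the dependency graph
follows a path in $\FSLP$. So the graph is acyclic, and every path label is a
product of at most $|\FSLP|$ maps $f_A$ or $g_A$. The constants in these maps
are at most $N$, so the constants in a path label are at most $|\FSLP|\cdot N$.
Hence Assumption~\ref{ass} holds. We finish the preprocessing by applying
Theorem~\ref{thm:grammar} to $\G$. All generated words have length at most $N$,
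so the registers can address the memory that the enumeration needs.

Now let a forest node $A$ be given. If $e_A$ is accepting, which we have
recorded in one bit, we print $(\emptyset,\dots,\emptyset)$. If $\hat A$ does
not exist, we are done. Otherwise we enumerate $L(\hat A)$ by
Theorem~\ref{thm:grammar}. By Lemma~\ref{lem:answers}, this yields exactly one
word $\itm{f_1}{J_1}\cdots\itm{f_s}{J_s}$ for every accepted non-blank marking.
By Lemma~\ref{lem:numbering}(a), the first component $z_j$ of $f_j(0,\ell_A)$
is the preorder number of the vertex that belongs to the $j$-th item. In place
of the word we print the sets
\[
S_i=\{z_j: j\in[s],\ i\in J_j\}\qquad(i\in[k]).
\]
The round takes time $\bigO(s)$. Since every $J_j$ is non-empty, we have
$s\le|S_1|+\dots+|S_k|$, so the delay is output-linear. This proves
Theorem~\ref{thm:precise}, and with it Theorem~\ref{thm:main}. \qed

\section{Conclusions}

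MSO-enumeration over compressed forests needs only a grammar whose first rules
are proper, and a stack. Compression enters the argument only through the
monoid labels, which the search multiplies but never inspects. For grammars
whose right-hand sides all have length one, Theorem~\ref{thm:grammar} lists the
labels of paths in a DAG with constant delay. So the monoid case of the path
enumeration in~\cite{LS} is a special case of the same loop.

All steps of the preprocessing are bottom-up and leave the rules of lower nodes
unchanged. For a fixed query, adding a node on top of an f-SLP therefore costs
constant time. This is the property of the data structure on which the
relabelling updates of~\cite{LS} rest. We do not address the question, raised
there, of supporting insertions and deletions in logarithmic time.

\end{document}
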